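\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\VB}{\mathsf{V\hspace{-5.5pt}VB}}
\newcommand{\uVB}{\underline{\VB}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}
\newcommand{\udelta}{{\underline{\delta}}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\sfs}{\mathsf{s}}
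\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Level two mixed Schur--Weyl duality from a single vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sartori's theorem identifying a cyclotomic walled Brauer algebra of level two with the endomorphism algebra of a parabolic Verma module tensored with a mixed tensor space. Injectivity and surjectivity are obtained together, by evaluating at one cyclic vector. No structure theory of category $\catO$ is used, and the parameter of the highest weight may be any complex number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\C^N$ and $d\le N$. By Schur--Weyl duality, the permutations of the tensor factors form a basis of $\End_{\gl_N}(V^{\otimes d})$. In this range there is a very short explanation (cf.\ \cite[Chapter~6]{Gr}): the vector $v_1\otimes\cdots\otimes v_d$ generates $V^{\otimes d}$, and its $d!$ permutations form a basis of its weight space.

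If some of the factors are replaced by $V^*$, the symmetric group gives way to the walled Brauer algebra \cite{Ko,Tu}. If a highest weight module is added as a further factor, it gives way to the degenerate affine Hecke algebra \cite{AS}. Making both changes leads to the degenerate affine walled Brauer algebra, introduced independently by Sartori \cite{Sa} and by Rui and Su \cite{RSu}. Our aim is to show that the short explanation still works in this setting.

Let $A=(a_1,\dots,a_d)$ be a sequence with $r$ entries $1$ and $t$ entries $-1$. Put $V^{\otimes A}=V^{a_1}\otimes\cdots\otimes V^{a_d}$, where $V^1=V$ and $V^{-1}=V^*$. We prove both main results of \cite{Sa}, starting from the defining relations. The first is \cite[Theorem~5.2]{Sa}.

\begin{theorem*}[See Theorem~\ref{thm:action}]
For every highest weight $\gl_N$-module $M$, the algebra $\VB_A(\bomega)$ acts on $M\otimes V^{\otimes A}$ by $\gl_N$-endomorphisms, for a sequence $\bomega$ depending only on the highest weight.
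\end{theorem*}

The second is \cite[Theorem~6.9]{Sa}, where it is obtained for $\delta\in\Z\setminus\{m,n\}$.

\begin{theorem*}[See Theorem~\ref{thm:iso}]
Let $N=m+n$ with $m,n\ge d=r+t$, and let $\delta\in\C$. Let $M^\frakp(\udelta)$ be the parabolic Verma module for the Levi subalgebra $\gl_m\oplus\gl_n$ with highest weight $\udelta=-\delta(\varepsilon_1+\cdots+\varepsilon_m)$. For the parameters \eqref{eq:beta} and \eqref{eq:omega}, the action induces an isomorphism
\[
\VB_A(\bomega;\beta_1,\beta_2;\beta_1^*,\beta_2^*)\cong\End_{\gl_N}\bigl(M^\frakp(\udelta)\otimes V^{\otimes A}\bigr),
\]
and the $2^dd!$ cyclotomic regular monomials form a basis of this algebra.
\end{theorem*}

Here is the idea. Write $M=M^\frakp(\udelta)$ and let $z$ be its highest weight vector. By adjunction, an endomorphism of $M\otimes V^{\otimes A}$ amounts to one of $M\otimes V^{\otimes d}$. The latter module is generated by
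\[
w=z\otimes v_{m+1}\otimes\cdots\otimes v_{m+d},
\]
which is a common eigenvector of $\gl_m$ and the diagonal matrices. So evaluation at $w$ embeds the endomorphisms into the eigenspace $T$ containing $w$. One can write down a basis of $T$ directly, and it consists of the leading terms of the values at $w$ of the regular monomials.

In \cite{Sa}, injectivity is proved by extracting a matrix coefficient adapted to each diagram. Surjectivity is a separate step, which quotes the dimension of $\End_{\gl_N}(M\otimes V^{\otimes d})$ from a count of tableaux. The usual justification of such a count needs Verma flags and the fact that $M$ is projective or tilting. Dualities of arbitrary level are due to Brundan and Kleshchev \cite{BK} for $t=0$ and to Rui and Song \cite{RSo} in the mixed case; see also \cite[Remark~4.14]{BCNR}. In \cite{BK,RSo} the highest weight is chosen so that $M$ is simple and projective, and finite $W$-algebras are used to cover small Levi blocks as well. Our argument needs no prior knowledge of the dimension, and makes no distinction between values of $\delta$.

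The proof that the monomials span is also shorter than in \cite{Sa}. We treat the orientation of a strand as a second kind of dot, and we only ever evaluate a loop in the leftmost position. This removes the recursions for generating series in \cite[Section~2]{Sa}. The only results we quote are the Poincar\'e--Birkhoff--Witt theorem and the standard presentation of the ordinary Brauer algebra.

Several ingredients are borrowed. The adjunction step and the comparison of leading terms appear in \cite{Sa}, and the filtration by dots goes back to Nazarov \cite{Na}. A tensor with distinct indices in the last block is used in \cite[Theorem~2.4]{BK} to prove injectivity. The point here is that such a vector is cyclic and has a small eigenspace, so that it gives surjectivity too. The passage between Brauer diagrams and their orientations is found in \cite{ES}; see also \cite[Section~2]{SS}. Finally, we construct the action from the natural transformation given by the Casimir tensor, as in \cite{BCNR}.

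\subsubsection*{Structure of the paper}
Section~\ref{sec:def} recalls the definitions, and Section~\ref{sec:span} shows that the monomials span. Section~\ref{sec:action} describes the action. The isomorphism theorem is proved in Section~\ref{sec:iso}. The relations for the action are checked in Section~\ref{sec:rel}.

\section{The category and its cyclotomic quotients}\label{sec:def}

Fix $r,t\ge0$ with $d=r+t\ge1$. Let $\Seq_{r,t}$ be the set of sequences with $r$ entries $1$ and $t$ entries $-1$, and let $\sfs_i=(i,i+1)\in\bbS_d$. The two definitions below are those of \cite{Sa}, with the same numbering of the relations.

\begin{definition}
Let $\bomega=(\omega_k)_{k\ge0}$ be complex numbers. The $\C$-linear category $\uVB_{r,t}(\bomega)$ has object set $\Seq_{r,t}$. Its generators with domain $A$ are $y_1,\dots,y_d\colon A\to A$ and
\[
s_i\colon A\to A\ \text{ if }a_i=a_{i+1},\qquad
e_i\colon A\to A,\quad \hat s_i,\hat e_i\colon A\to\sfs_iA\ \text{ if }a_i\ne a_{i+1}.
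\]
Each occurrence of $\dot s_i$ stands for $s_i$ or $\hat s_i$, and likewise for $\dot e_i$. The following relations are imposed whenever all terms are defined and have the same domain and codomain.
\begin{enumerate}
\item $\dot s_i\dot s_i=1$.
\item (a) $\dot s_i\dot s_j=\dot s_j\dot s_i$ if $|i-j|>1$;\quad (b) $\dot s_i\dot s_{i+1}\dot s_i=\dot s_{i+1}\dot s_i\dot s_{i+1}$;\\
(c) $\dot s_iy_j=y_j\dot s_i$ if $j\ne i,i+1$.
\item $e_i^2=\omega_0e_i$.
\item $e_1y_1^ke_1=\omega_ke_1$ for $k\ge0$, on objects with $(a_1,a_2)=(1,-1)$.
\item (a) $\dot s_i\dot e_j=\dot e_j\dot s_i$ and $\dot e_i\dot e_j=\dot e_j\dot e_i$ if $|i-j|>1$;\\
(b) $\dot e_iy_j=y_j\dot e_i$ if $j\ne i,i+1$;\quad (c) $y_iy_j=y_jy_i$.
\item (a) $\hat s_i\dot e_i=\dot e_i=\dot e_i\hat s_i$;\\
(b,c) $\dot s_i\dot e_j\dot e_i=\dot s_j\dot e_i$ and $\dot e_i\dot e_j\dot s_i=\dot e_i\dot s_j$ if $|i-j|=1$;\\
(d) $\dot e_i\dot e_j\dot e_i=\dot e_i$ if $|i-j|=1$.
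\item (a) $s_iy_i-y_{i+1}s_i=-1=y_is_i-s_iy_{i+1}$;\\
(b) $\hat s_iy_i-y_{i+1}\hat s_i=\hat e_i=y_i\hat s_i-\hat s_iy_{i+1}$.
\item $\dot e_i(y_i+y_{i+1})=0=(y_i+y_{i+1})\dot e_i$.
\end{enumerate}
We write $\VB_A(\bomega)$ for the endomorphism algebra of $A$.
\end{definition}

We compose from right to left. Reversing all products preserves the list of relations, so this convention is immaterial.

\begin{definition}
For $\beta_1,\beta_2,\beta_1^*,\beta_2^*\in\C$, let $\calC$ be the quotient of $\uVB_{r,t}(\bomega)$ by the relations
\begin{equation}\label{eq:cyc}
\begin{aligned}
(y_1-\beta_1)(y_1-\beta_2)&=0&&\text{on objects with }a_1=1,\\
(y_1-\beta_1^*)(y_1-\beta_2^*)&=0&&\text{on objects with }a_1=-1.
\end{aligned}
\end{equation}
We put $\VB_A(\bomega;\beta_1,\beta_2;\beta_1^*,\beta_2^*)=\End_\calC(A)$.
\end{definition}

Unlike \cite{Sa}, we allow $\beta_1=\beta_2$ and $\beta_1^*=\beta_2^*$. We also regard $\calC$ as the algebra $\bigoplus_{A,B}\Hom_\calC(A,B)$, with orthogonal idempotents $1_A$. In this algebra, $y_i$ denotes the sum of the generators $y_i$ over all objects.

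\section{Diagrams and a spanning set}\label{sec:span}

A \emph{Brauer diagram} is a partition of $d$ bottom points and $d$ top points into pairs, called strands. These diagrams form a basis of the Brauer algebra $\mathrm B_d(\nu)$, in which $DD'$ is obtained by placing $D$ above $D'$ and replacing each loop by $\nu$. We use its standard presentation \cite[Proposition~1.1]{Na}: the generators are the crossings $s_i$ and the cup-caps $e_i$, and the relations are $e_i^2=\nu e_i$ together with (1), (2a), (2b), (5a) and (6) with all accents removed. Every diagram has a loop-free expression
\begin{equation}\label{eq:normal}
D=\pi\,e_1e_3\cdots e_{2k-1}\,\pi',\qquad \pi,\pi'\in\bbS_d,\quad k\ge0.
\end{equation}

Let $A,B\in\Seq_{r,t}$. The bottom points $i$ with $a_i=1$ and the top points $i$ with $b_i=-1$ are called \emph{sources}, and the other points \emph{targets}. There are $d$ of each. An \emph{$AB$-diagram} is a Brauer diagram in which every strand joins a source to a target. There are $d!$ of these.

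\begin{lemma}\label{lem:brauer}
Let $\bs_i\in\calC$ be the sum of all generators $\dot s_i$, and let $\be_i\in\calC$ be the sum of all generators $\dot e_i$. Then $s_i\mapsto\bs_i$, $e_i\mapsto\be_i$ defines a homomorphism $\mathrm B_d(2\omega_0)\to\calC$.
\end{lemma}

\begin{proof}
A word in the $\bs_i$ and $\be_i$ expands as a sum over the orientations of its picture. If the picture has no loop, its $(A,B)$-component therefore has exactly one term if the picture is an $AB$-diagram, and none otherwise. In each Brauer relation other than $e_i^2=\nu e_i$, the two sides are loop-free pictures of the same diagram. Each component of such a relation is thus either $0=0$ or a defining relation of $\calC$.

Multiplying (3) and (4) by hatted crossings on the left or right, and using (6a), gives
\begin{equation}\label{eq:loops}
\dot e_i\dot e_i=\omega_0\dot e_i,\qquad \dot e_1y_1^k\dot e_1=\omega_k\dot e_1,
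\end{equation}
the second provided the middle object begins with $(1,-1)$. As a loop has two orientations, $\be_i^2=2\omega_0\be_i$.
\end{proof}

We denote the image of a diagram $D$ by $D$ again. As we just saw, $1_BD1_A$ vanishes unless $D$ is an $AB$-diagram. In that case it equals any loop-free product of generators $A\to B$ with picture $D$.

Choose, in any way, one endpoint on each strand of each $AB$-diagram. To put a \emph{dot} at the $i$th top (respectively bottom) point means to multiply by $y_i$ on the left (respectively right). A \emph{cyclotomic regular monomial} $A\to B$ is obtained from $1_BD1_A$, for an $AB$-diagram $D$, by putting at most one dot at each chosen endpoint. This defines a family of $2^dd!$ morphisms. The monomials of \cite{Sa} correspond to one particular choice of endpoints.

\begin{prop}\label{prop:span}
The cyclotomic regular monomials span $\Hom_\calC(A,B)$.
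\end{prop}

\begin{proof}
Filter $\calC$ by giving degree one to the $y_i$ and degree zero to the $1_A$, $\bs_i$ and $\be_i$. It suffices to prove the claim in the associated graded algebra $G$. Put $h_i=\sum_Aa_i1_A$. Let $R\subseteq G$ be the commutative subalgebra generated by the $h_i$ and $y_i$; it contains $1_A=\prod_i(1+a_ih_i)/2$. For both $\xi=h$ and $\xi=y$ we have in $G$
\begin{equation}\label{eq:slide}
\begin{gathered}
\bs_i\xi_j=\xi_{\sfs_i(j)}\bs_i,\qquad \be_i\xi_j=\xi_j\be_i\ \ (j\ne i,i+1),\\
\be_i(\xi_i+\xi_{i+1})=0=(\xi_i+\xi_{i+1})\be_i.
\end{gathered}
\end{equation}
By \eqref{eq:normal}, it follows that an $h$ or a $y$ at one end of a strand of any diagram can be moved to the other end, up to sign. Moreover $y_1^2=0$ in $G$ by \eqref{eq:cyc}, so $y_i^2=0$ for all $i$ by conjugation. Hence the monomials span $1_BL1_A$, where $L=\sum_DRDR$. It remains to show that $L=G$.

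The space $L$ contains $1$ and is stable under left multiplication by $R$ and the $\bs_i$. Each $\be_i$ is conjugate to $\be_1$ by a permutation, so we need only prove $\be_1RDR\subseteq L$. Let $R'\subseteq R$ be generated by the $h_j,y_j$ with $j\ge3$. It commutes with $\be_1$.

If the top points $1$ and $2$ are not joined in $D$, move every $h$ and $y$ at these points to the other end of its strand. This gives $RDR=R'DR$, so that $\be_1RDR=R'\be_1DR\subseteq L$ by Lemma~\ref{lem:brauer}.

If they are joined, then $D=\be_1D'$ for a diagram $D'$, and it is enough to show $\be_1R\be_1\subseteq R'\be_1$. By \eqref{eq:slide}, this reduces to
\[
\be_1(1\pm h_1)y_1^k\be_1\in\C\be_1\qquad(k\ge0).
\]
For the sign $+$ this follows from \eqref{eq:loops}: the element of $G$ is $2\omega_0\be_1$ if $k=0$, and zero otherwise. For the sign $-$, use $\be_1=\be_1\bs_1=\bs_1\be_1$ and \eqref{eq:slide} to get
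\[
\be_1(1-h_1)y_1^k\be_1=\be_1(1-h_2)y_2^k\be_1=(-1)^k\be_1(1+h_1)y_1^k\be_1.\qedhere
\]
\end{proof}

\section{Action on mixed tensor products}\label{sec:action}

Let $v_1,\dots,v_N$ be the standard basis of $V$, with dual basis $v_1^*,\dots,v_N^*$, and let $E_{ij}\in\gl_N$ be the matrix units. The invariant tensor $\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}$ acts on any tensor product of two modules as a $\gl_N$-endomorphism. For a vector $u$ in any module,
\begin{equation}\label{eq:Omega}
\Omega(u\otimes v_i)=\sum_jE_{ij}u\otimes v_j,\qquad
\Omega(u\otimes v_j^*)=-\sum_iE_{ij}u\otimes v_i^*.
\end{equation}

Let $M$ be a highest weight module. Number the factors of $M\otimes V^{\otimes A}$ from $0$ to $d$, and write $\Omega_{ki}$ for $\Omega$ acting on the factors $k$ and $i$. Let $\dot s_i$ exchange the factors $i$ and $i+1$. Let $\dot e_i$ contract these two factors and then insert $\sum_jv_j\otimes v_j^*$ or $\sum_jv_j^*\otimes v_j$, as its codomain requires. Finally, put
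\[
y_i=\sum_{0\le k<i}\Omega_{ki}+\frac N2.
\]

The partial trace over $V$ of $y_1^k\in\End_{\gl_N}(M\otimes V)$ is an endomorphism of $M$, hence a scalar $\omega_k$. This endomorphism is natural in $M$, so it can be computed on the Verma module covering $M$. Thus $\bomega=(\omega_k)$ depends only on the highest weight. Clearly $\omega_0=N$.

\begin{theorem}\label{thm:action}
These operators define a functor $A\mapsto M\otimes V^{\otimes A}$ from $\uVB_{r,t}(\bomega)$ to $\catO(\gl_N)$.
\end{theorem}

The proof is given in Section~\ref{sec:rel}, and does not depend on Section~\ref{sec:iso}.

We shall describe linear maps $f\colon M\otimes V^{\otimes A}\to M\otimes V^{\otimes B}$ by their matrix entries. Number the sources from $1$ to $d$, and likewise the targets. Label the sources by $\bi\in\{1,\dots,N\}^d$ and the targets by $\bj\in\{1,\dots,N\}^d$. The bottom labels then select a basis vector of $V^{\otimes A}$, and the top labels one of $V^{\otimes B}$. Let $f_{\bi\bj}\in\End_\C(M)$ be the corresponding entry of $f$.

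For $\dot s_i$ and $\dot e_i$, an entry is $1$ if the two labels agree on every strand, and $0$ otherwise. Composition sums over the intermediate labels. So if $f$ is a product of these operators, whose picture has $c$ loops and joins each target $q$ to the source $\sigma(q)$, then
\begin{equation}\label{eq:entries}
f_{\bi\bj}=N^c\prod_{q=1}^d[\,i_{\sigma(q)}=j_q\,].
\end{equation}
Here a bracket is $1$ if the condition inside it holds, and $0$ otherwise.

\section{The isomorphism theorem}\label{sec:iso}

Let $N=m+n$ with $m,n\ge d$, and let $\delta\in\C$. Let $\frakp\subset\gl_N$ consist of the block upper triangular matrices with diagonal blocks $\gl_m$ and $\gl_n$. From now on
\[
M=M^\frakp(\udelta)=U(\gl_N)\otimes_{U(\frakp)}\C z,
\]
where $E_{jj}z=-\delta z$ for $j\le m$, and all other matrix units in $\frakp$ kill $z$. The elements $x_{pj}=E_{m+p,j}$, for $1\le p\le n$ and $1\le j\le m$, commute with each other. The PBW theorem identifies $M$ with the polynomial ring in these variables, with $z$ corresponding to $1$. We grade $M$ and $M\otimes V^{\otimes d}$ by polynomial degree. If $U_k$ is the span of the products of at most $k$ elements of $\gl_N$, with $U_{-1}=0$, then $U_kz$ consists of polynomials of degree at most $k$.

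For any module $Y$, the subspace $z\otimes Y$ generates $M\otimes Y$. This follows by induction on the degree from $Xu\otimes v=X(u\otimes v)-u\otimes Xv$, for $X\in\gl_N$.

\begin{lemma}\label{lem:quadratic}
The functor of Theorem~\ref{thm:action} factors through $\calC$, for
\begin{equation}\label{eq:beta}
\beta_1=\frac N2-\delta,\quad \beta_2=\frac{n-m}2,\quad \beta_1^*=\frac N2,\quad \beta_2^*=\delta+\frac{m-n}2.
\end{equation}
Moreover,
\begin{equation}\label{eq:omega}
\omega_0=N,\quad \omega_1=\frac{N^2}2-\delta m,\quad \omega_{k+2}=(\beta_1+\beta_2)\omega_{k+1}-\beta_1\beta_2\omega_k.
\end{equation}
\end{lemma}

\begin{proof}
With indices in the ranges $j\le m<i$, formula \eqref{eq:Omega} gives
\begin{align*}
(\Omega+\delta)(z\otimes v_j)&=0,&(\Omega+m)(z\otimes v_i)&=\sum_{j\le m}E_{ij}(z\otimes v_j),\\
\Omega(z\otimes v_i^*)&=0,&(\Omega+n-\delta)(z\otimes v_j^*)&=-\sum_{i>m}E_{ij}(z\otimes v_i^*).
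\end{align*}
As $\Omega$ commutes with $\gl_N$, the operator $(\Omega+\delta)(\Omega+m)$ kills $z\otimes V$, hence all of $M\otimes V$. Likewise $\Omega(\Omega+n-\delta)$ kills $M\otimes V^*$. Since $y_1=\Omega+N/2$, these are the relations \eqref{eq:cyc}. Taking partial traces gives \eqref{eq:omega}, because the partial trace of $\Omega$ is $\sum_iE_{ii}$, which acts on $M$ by $-\delta m$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The vector $w=z\otimes v_{m+1}\otimes\cdots\otimes v_{m+d}$ generates $M\otimes V^{\otimes d}$.
\end{lemma}

\begin{proof}
Let $Y\subseteq V^{\otimes d}$ be the $\frakp$-submodule generated by $v_{m+1}\otimes\cdots\otimes v_{m+d}$. The polynomial map
\[
\frakp\longrightarrow V^{\otimes d},\qquad g\longmapsto gv_{m+1}\otimes\cdots\otimes gv_{m+d},
\]
sends $\exp(\frakp)$ into $Y$. Since $\exp(\frakp)$ contains a neighbourhood of the identity matrix in $\frakp$, the map sends all of $\frakp$ into $Y$. But the last $n$ columns of a matrix in $\frakp$ are arbitrary, so $Y=V^{\otimes d}$. As $\frakp$ acts on $z$ by scalars, we get $U(\frakp)w=z\otimes V^{\otimes d}$, and this subspace generates $M\otimes V^{\otimes d}$.
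\end{proof}

Let $W\subset V$ be spanned by $v_1,\dots,v_m$. For $k\le m$, the same argument shows that $v_1\otimes\cdots\otimes v_k$ generates $W^{\otimes k}$ over $\gl_m$. Its weight space has its $k!$ permutations as a basis. This proves the classical fact recalled in the introduction:
\begin{equation}\label{eq:SW}
\text{the permutations form a basis of }\End_{\gl_m}(W^{\otimes k})\text{ for }k\le m.
\end{equation}

Let $T$ be the space of all $u\in M\otimes V^{\otimes d}$ such that
\begin{equation}\label{eq:T}
\begin{aligned}
E_{m+p,m+p}\,u&=[\,p\le d\,]\,u&&\text{for }1\le p\le n,\\
Xu&=-\delta\tr(X)\,u&&\text{for }X\in\gl_m.
\end{aligned}
\end{equation}
It contains $w$, and it is stable under every $\gl_N$-endomorphism. For $\sigma\in\bbS_d$ and $S\subseteq\{1,\dots,d\}$, put
\[
w_{\sigma,S}=u_1\otimes\cdots\otimes u_d,\qquad
u_q=\begin{cases}\sum_{j\le m}x_{\sigma(q),j}\,v_j&\text{if }q\in S,\\ v_{m+\sigma(q)}&\text{if }q\notin S.\end{cases}
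\]
Multiplying out the polynomial coefficients, we view $w_{\sigma,S}$ as an element of $M\otimes V^{\otimes d}$. It is homogeneous of degree $|S|$.

\begin{lemma}\label{lem:T}
The vectors $w_{\sigma,S}$ form a basis of $T$.
\end{lemma}

\begin{proof}
Consider the basis of $M\otimes V^{\otimes d}$ formed by the monomials in the $x_{pj}$ times the standard tensors. The operator $E_{m+p,m+p}$ is diagonal in this basis. It counts the occurrences of $p$, either in a variable $x_{pj}$ or in a factor $v_{m+p}$. So the first condition in \eqref{eq:T} defines the span of those basis vectors in which each $p\le d$ occurs exactly once, and no other $p$ occurs.

Sort these basis vectors by the set $S$ of positions whose factor lies in $W$, and by the injection $\tau\colon\{1,\dots,d\}\setminus S\to\{1,\dots,d\}$ such that position $q\notin S$ carries $v_{m+\tau(q)}$. Let $P$ be the complement of the image of $\tau$, so that $|P|=|S|\le m$. The monomial then contains exactly one variable $x_{pj}$ for each $p\in P$, and no others.

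Under the adjoint action of $\gl_m$, the elements $x_{p1},\dots,x_{pm}$ transform like the dual basis of $W^*$. Hence the basis vectors with given $(S,\tau)$ span the $\gl_m$-module
\[
\C z\otimes(W^*)^{\otimes P}\otimes W^{\otimes S}=\C z\otimes\Hom_\C(W^{\otimes P},W^{\otimes S}).
\]
The second condition in \eqref{eq:T} selects $\C z\otimes\Hom_{\gl_m}(W^{\otimes P},W^{\otimes S})$. By \eqref{eq:SW}, this space has a basis indexed by the bijections $S\to P$, that is, by the extensions $\sigma\in\bbS_d$ of $\tau$. The basis vector belonging to $\sigma$ is $w_{\sigma,S}$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $m,n\ge d=r+t$ and $\delta\in\C$, and take the parameters \eqref{eq:beta} and \eqref{eq:omega}. For all $A,B\in\Seq_{r,t}$, the cyclotomic regular monomials form a basis of $\Hom_\calC(A,B)$, and the action gives a bijection
\[
\Hom_\calC(A,B)\longrightarrow\Hom_{\gl_N}(M\otimes V^{\otimes A},M\otimes V^{\otimes B}).
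\]
In particular, there is an isomorphism of algebras of dimension $2^dd!$,
\[
\VB_A(\bomega;\beta_1,\beta_2;\beta_1^*,\beta_2^*)\cong\End_{\gl_N}\bigl(M^\frakp(\udelta)\otimes V^{\otimes A}\bigr).
\]
\end{theorem}

\begin{proof}
The linear maps $M\otimes V^{\otimes A}\to M\otimes V^{\otimes B}$ form the $\gl_N$-module $\End_\C(M)\otimes(V^{\otimes A})^*\otimes V^{\otimes B}$. It has a factor $V^*$ for each source and a factor $V$ for each target. Reordering these factors gives a $\gl_N$-isomorphism $f\mapsto\tilde f$ onto $\End_\C(M\otimes V^{\otimes d})$, where
\[
\tilde f(u\otimes v_{i_1}\otimes\cdots\otimes v_{i_d})=\sum_\bj f_{\bi\bj}u\otimes v_{j_1}\otimes\cdots\otimes v_{j_d}.
\]
In particular, $f$ is a $\gl_N$-homomorphism if and only if $\tilde f$ is. We obtain maps
\begin{equation}\label{eq:chain}
\Hom_\calC(A,B)\longrightarrow\Hom_{\gl_N}(M\otimes V^{\otimes A},M\otimes V^{\otimes B})\xrightarrow{\ f\mapsto\tilde f(w)\ }T,
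\end{equation}
and the second one is injective by Lemma~\ref{lem:cyclic}.

Let $f$ be the action of a cyclotomic regular monomial. Suppose that its diagram joins the target $q$ to the source $\sigma(q)$, and let $S$ be the set of targets of its dotted strands. Every pair $(\sigma,S)$ arises from exactly one monomial. Each $y_i$ is the sum of $\Omega_{0i}$, whose entries lie in $\gl_N$, and an operator with scalar entries. So, to compute $f_{\bi\bj}$ modulo $U_{|S|-1}$, we may replace each $y_i$ by $\Omega_{0i}$ and let the entries commute. By \eqref{eq:Omega}, a dot on a strand with source label $i$ and target label $j$ then replaces the factor $[\,i=j\,]$ in \eqref{eq:entries} by $\pm E_{ij}$. Therefore
\[
f_{\bi\bj}\equiv\pm\prod_{q\in S}E_{i_{\sigma(q)},j_q}\prod_{q\notin S}[\,i_{\sigma(q)}=j_q\,]\pmod{U_{|S|-1}},
\]
with a sign independent of $\bi$ and $\bj$.

Now take $\bi=(m+1,\dots,m+d)$ and apply this entry to $z$. A factor $E_{m+\sigma(q),j_q}$ with $j_q>m$ kills $z$, and it can be moved to the right modulo $U_{|S|-1}$. A factor with $j_q\le m$ is the variable $x_{\sigma(q),j_q}$. Hence
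\[
\tilde f(w)=\pm w_{\sigma,S}+(\text{terms of degree less than }|S|).
\]
By Lemma~\ref{lem:T} and triangularity, these vectors form a basis of $T$.

Thus the composite \eqref{eq:chain} sends the spanning family of Proposition~\ref{prop:span} to a basis. It follows that this family is a basis and that the composite is bijective. As the second map is injective, the first is bijective.
\end{proof}

\begin{remark}
The hypothesis $m\ge d$ was used only through \eqref{eq:SW}. For any $m\ge1$, the permutations still span $\End_{\gl_m}(W^{\otimes k})$, by the general form of classical Schur--Weyl duality. The $w_{\sigma,S}$ then span $T$, and the same proof shows that the first map in \eqref{eq:chain} is surjective whenever $n\ge d$.
\end{remark}

\section{Verification of the relations}\label{sec:rel}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
All the operators are $\gl_N$-homomorphisms. The relations not involving the $y_i$ follow from \eqref{eq:entries}. Relation (4) holds because inserting $\sum_jv_j\otimes v_j^*$, applying $y_1^k$ and contracting computes the partial trace $\omega_k$.

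Write $\Omega_{X,Y}$ for the action of $\Omega$ on $X\otimes Y$. It is natural in both modules, and it vanishes if $Y$ is trivial. Let $X_i$ be the product of the factors $0,\dots,i-1$, so that $y_i=\Omega_{X_i,V^{a_i}}+N/2$. By naturality, $y_i$ commutes with homomorphisms acting on the factors before $i$. It also commutes with maps acting on the factors after $i$. This gives (2c), (5b) and (5c).

By \eqref{eq:Omega}, the operator $\Omega_{i,i+1}$ equals $s_i$ if $a_i=a_{i+1}$, and $-e_i$ otherwise. Conjugation by $\dot s_i$ exchanges the positions $i$ and $i+1$, so
\[
\dot s_iy_i\dot s_i=y_{i+1}-\Omega_{i,i+1}.
\]
Multiplying by $\dot s_i$ on the right or on the left gives (7).

Finally, if $a_i\ne a_{i+1}$, then
\[
y_i+y_{i+1}=\Omega_{X_i,\,V^{a_i}\otimes V^{a_{i+1}}}+(N-e_i).
\]
On the factors $i$ and $i+1$, the map $\dot e_i$ passes through the trivial module. By naturality, its product with the first summand vanishes in either order. Its product with the second summand vanishes by \eqref{eq:entries}. This gives (8).
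\end{proof}

\end{document}
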